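# Cloud shape of a Bose–Einstein condensate in a disordered trap: rigorous bounds beyond the local density approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the ground state of the extended Gross–Pitaevskii equation in a harmonic trap with a repulsive, statistically homogeneous random potential of arbitrary strength and correlation length. For this problem Nagler *et al* (2020 *New J. Phys.* **22** 033021) obtained a constant cloud aspect ratio, and they ascribed the measured decrease to a failure of their local density approximation (LDA). Here we use no LDA, cumulant truncation or ansatz for the wave function. We prove that the disorder-averaged trap energy is shared equally among the three axes, up to non-negative remainders with an explicit upper bound. At given chemical potential this bound is independent of the disorder, and for large clouds it is optimal within a factor of three. We also prove that the LDA is a lower bound on the grand potential and becomes exact for large clouds, with error estimates for the energy and the density profile. For the parameters of the experiment, the ratio of the root-mean-square widths can fall at most 7% below the value set by the trap, whereas the reported decrease is about 21%. As far as the fitted widths represent root-mean-square widths, gradient corrections therefore cannot explain the observation.

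## 1. Introduction

Interacting bosons in a frozen random potential are a basic setting for the competition between coherence and localization [1]. Ultracold gases in laser speckles realize it with adjustable disorder [2]. Such gases are trapped, so comparing them with a theory of the homogeneous system requires a further step. Usually this is the local density approximation (LDA), which treats each region of the cloud as a homogeneous disordered gas. Its accuracy for strong disorder is not obvious, because the cloud then breaks up into weakly connected fragments.

Weak disorder is described by the Bogoliubov theory of Huang and Meng [3] and by perturbative expansions of the deformed condensate [4, 5]. More recent work has extended this approach to disorder that is switched on in time [6, 7]. Strongly disordered traps have been treated by scaling arguments [8, 9], by a replica Hartree–Fock theory [10] and, in one dimension, numerically [11]. None of these methods bounds the error of the cloud shape.

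Rigorous results exist for neighboring problems. Without disorder, the Thomas–Fermi limit was proved in [12], and its leading correction was calculated in [13]. Condensates among random scatterers in one dimension were analyzed in [14], and a Ginzburg–Landau energy with pinning on scales far below the coherence length was homogenized in [15]. Error bounds for the LDA are known for the electron gas without disorder [16]. We are not aware of such bounds for a disordered trapped condensate.

The closest earlier work is that of Nagler *et al* [17], who measured the widths of a molecular $^6$Li$_2$ condensate in a speckle potential. Their theory combines a second-order cumulant truncation, an LDA and a Gaussian ansatz. It reproduces the geometric mean of two widths, but misses each of them by about 12% in opposite directions. The authors attributed this to the LDA and proposed to add gradient corrections.

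In this paper we bound the total effect of all such corrections by working with the exact ground state. Section 2 specifies the model. Section 3 derives a sum rule for the widths, bounds its remainder and deduces the accuracy of the LDA. Section 4 evaluates the bounds for the experiment of [17]. Technical steps are proved in the appendices.

## 2. Model

We first state the energy functional and the assumptions on the disorder. Then we collect basic properties of the ground state and define the observables.

### 2.1. Bose gas in a disordered trap

The trap is $U(\mathbf r)=\frac m2\sum_i\omega_i^2x_i^2$ with $i=x,y,z$. We abbreviate $\kappa=\hbar^2/(2m)$, $\varepsilon_i=\hbar\omega_i$ and $\varepsilon=\max_i\varepsilon_i$. Integrals without a measure extend over $\mathbb R^3$, $(\cdot,\cdot)$ is the $L^2$ scalar product, and $f_+=\max(f,0)$.

For each realization $u(\mathbf r)$ of the disorder, the ground state $\psi\ge0$ minimizes

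$$\Omega[\psi]=\int\left[\kappa|\nabla\psi|^2+(U+u-\mu)\,n+e(n)\right],\qquad n=\psi^2, \tag{1}$$

where $e(0)=0$ and

$$e'(n)=h(n)=gn\left(1+\gamma\sqrt n\right),\qquad g=\frac{4\pi\hbar^2a_s}{m}>0,\qquad\gamma\ge0 . \tag{2}$$

The coefficient $\gamma$ accounts for quantum fluctuations [18]. For $\gamma=40a_s^{3/2}/(3\sqrt\pi)$ one recovers equation (5) of [17], and $n$ is the condensate density. For $\gamma=32a_s^{3/2}/(3\sqrt\pi)$ one has the same equation of state to first order in $\sqrt{na_s^3}$, written for the total density. Section 3 holds for every $\gamma\ge0$. As in [17], the chemical potential $\mu>0$ is common to all realizations.

We assume only that the realizations of $u$ are continuous and non-negative, and that their probability law is translation invariant. Isotropy, Gaussian statistics and decay of correlations are not needed. In particular, repulsive speckles are covered, including those that are constant along the beam axis. The disorder average is denoted by $\langle\cdot\rangle$.

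### 2.2. Ground state

Let $E_0$ be the lowest eigenvalue of $-\kappa\nabla^2+U+u$. For $\mu\le E_0$ one has $\psi=0$. Otherwise $\psi$ is unique and strictly positive. In both cases

$$H\psi=0,\qquad H=-\kappa\nabla^2+U+u-\mu+h(n)\ge0 . \tag{3}$$

Choose energies $\mu_*\ge\mu$ and $0<\Delta\le\mu_*/2$ such that

$$v+\mu_*e^{-v/\Delta}\ge\frac{\varepsilon^2(\mu_*+v)}{4\Delta^2}\qquad\text{for all }v\ge0 . \tag{4}$$

For $\mu_*\ge2\varepsilon$ the choice $\Delta=(\varepsilon^2\mu_*/4)^{1/3}$ is always admissible. Appendix A shows that every realization then obeys

$$h(n)\le\mu,\qquad n\le\frac{\mu_*}{g}\exp\left[-\frac{(U-\mu_*)_+}{\Delta}\right]. \tag{5}$$

### 2.3. Observables

The mean density $\rho=\langle n\rangle$ defines the particle number $N=\int\rho$ and the moments $M_i=\int x_i^2\rho$. The root-mean-square (rms) widths are $\sqrt{M_i/N}$, and the aspect ratio relative to that of the trap is

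$$\mathcal A=\frac{\omega_y}{\omega_x}\sqrt{\frac{M_y}{M_x}} . \tag{6}$$

We also need the negative of the mean grand potential,

$$P=-\langle\min\Omega\rangle=\int_0^\mu N(\mu')\,d\mu'=\left\langle\int\left(\frac g2n^2+\frac35g\gamma\,n^{5/2}\right)\right\rangle . \tag{7}$$

The second form is the Hellmann–Feynman theorem, and the third follows from $(\psi,H\psi)=0$. Finally, $V(E)=\frac{4\pi}3\prod_i\sqrt{2E/(m\omega_i^2)}$ is the volume of the region $U<E$.

## 3. Theory

Instead of expanding in the disorder, we fill the trap gradually by raising $\mu$ and follow the exact linear response of each realization.

### 3.1. Sum rule for the cloud widths

For $\mu>E_0$, linearizing (3) gives the operator

$$L=H+2nh'(n). \tag{8}$$

It is strictly positive, and its inverse has a symmetric, non-negative kernel (appendix A). The density response to a local lowering of the potential is therefore

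$$K(\mathbf r,\mathbf r')=2\psi(\mathbf r)L^{-1}(\mathbf r,\mathbf r')\psi(\mathbf r')\ge0 . \tag{9}$$

For the response to a change of $\mu$ we write

$$\varphi=\partial_\mu\psi=L^{-1}\psi,\qquad w=\partial_\mu n=2\psi\varphi=\int d^3r'\,K(\mathbf r,\mathbf r'). \tag{10}$$

For $\mu\le E_0$ all response functions are set to zero.

Now displace the trap by $d$ along $x$ while keeping $u$ fixed. The dipole moment about the new center, $B(d)=\int(x-d)\,n$, satisfies

$$B'(d)=-\int n+m\omega_x^2S,\qquad S=\iint(x-d)\,K(\mathbf r,\mathbf r')\,(x'-d)\ge0 . \tag{11}$$

Since the law of $u$ is translation invariant, $\langle B(d)\rangle$ does not depend on $d$. Averaging (11), which is justified in appendix A, gives

$$m\omega_x^2\langle S\rangle=N . \tag{12}$$

This step is a disorder-averaged version of the translational identities for inhomogeneous fluids [19], and it is akin to the statistical symmetry used in [20].

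At $d=0$, the symmetry of $K$ implies

$$\partial_\mu\int x^2n=S+D,\qquad D=\frac12\iint K(\mathbf r,\mathbf r')(x-x')^2\ge0 . \tag{13}$$

We integrate over the chemical potential, average, and use (7) and (12). The same argument applies to each axis, with $D_i$ defined accordingly, and yields our first result:

$$m\omega_i^2M_i=P+R_i,\qquad R_i=m\omega_i^2\left\langle\int_0^\mu D_i\,d\mu'\right\rangle\ge0 . \tag{14}$$

The term $P$ is common to all axes, so that

$$\left(1+R_x/P\right)^{-1/2}\le\mathcal A\le\left(1+R_y/P\right)^{1/2}. \tag{15}$$

Every deviation from the trap anisotropy thus stems from the finite range of $K$.

### 3.2. Bound on the non-local response

The difficulty in bounding $D$ is that $L$ has very small eigenvalues whenever a new well of the disorder starts to fill. We therefore introduce an inverse energy $\tau>0$ as a cutoff and define

$$\varphi_\tau=(L+1/\tau)^{-1}\psi,\qquad t=\frac\varphi\psi=\frac{w}{2n},\qquad\theta=\min(t,\tau). \tag{16}$$

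Both $L^{-1}$ and $(L+1/\tau)^{-1}$ preserve positivity. From $\varphi-\varphi_\tau=L^{-1}\varphi_\tau/\tau$ and $(L+1/\tau)\,\tau\psi\ge\psi$ we obtain

$$0\le\varphi_\tau\le\psi\theta\le\varphi,\qquad\int\psi(\varphi-\varphi_\tau)=\frac1\tau\int\varphi\varphi_\tau . \tag{17}$$

First, we estimate $S=2(x\psi,L^{-1}x\psi)$ from below. Every trial function $\chi$ gives $S/2\ge2(x\psi,\chi)-(\chi,(L+1/\tau)\chi)$. For $\chi=x\varphi_\tau$, the localization formula [21], which is an integration by parts, reads

$$\big(x\varphi_\tau,(L+1/\tau)\,x\varphi_\tau\big)=\int x^2\psi\varphi_\tau+\kappa\int\varphi_\tau^2 . \tag{18}$$

Questions of domain are avoided by truncating $x$ in $\chi$ at $\pm k$ and letting $k\to\infty$. With (13) it follows that

$$D\le2\kappa\int\varphi_\tau^2+2\int x^2\psi(\varphi-\varphi_\tau). \tag{19}$$

For any length $\ell$ we have $x^2\le\ell^2+(x^2-\ell^2)_+$. Moreover, (17) gives $2\varphi_\tau^2\le2\varphi\varphi_\tau\le w\theta$. Hence

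$$D\le\left(\kappa+\frac{\ell^2}\tau\right)\int w\theta+\int(x^2-\ell^2)_+\,w . \tag{20}$$

Secondly, we use the repulsion between the particles. Let $F(t)=\min(t\theta,T)$ with a constant $T>0$. This function is non-decreasing, Lipschitz, and constant for large $t$. Since $\psi\nabla t=\nabla\varphi-t\nabla\psi$, both $\psi F(t)$ and $\varphi F(t)$ have finite kinetic and potential energy. Expanding the gradients gives

$$(\psi F,H\varphi)=(\varphi F,H\psi)+\kappa\int nF'(t)|\nabla t|^2\ge0 , \tag{21}$$

because $H\psi=0$. It is here that the disorder drops out.

Testing $L\varphi=\psi$ with $\psi F$ and using $h'\ge g$ now yields $g\int nFw\le\int nF$. For $T\to\infty$ the product $nF$ increases to $w\theta/2$, so that

$$g\int w^2\theta\le\int w\theta . \tag{22}$$

The right-hand side is finite since $\theta\le\tau$. Pointwise we have $2w-gw^2\le\min(2w,1/g)$, and therefore

$$\int w\theta\le\int\theta\,(2w-gw^2)\le\int\min\left(2\tau w,\frac tg\right)=\int\min\left(2\tau,\frac1{2gn}\right)\partial_\mu n . \tag{23}$$

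The last expression is a total derivative. It equals $\partial_\mu\int\Lambda(4g\tau n)/(2g)$ with

$$\Lambda(s)=\begin{cases}s,&0\le s\le1,\\1+\ln s,&s>1.\end{cases} \tag{24}$$

Thus (20) can be integrated over the chemical potential, starting from the empty trap. As $\Lambda$ is concave, Jensen's inequality replaces $n$ by $\rho$ in the average. We arrive at the central result: for all $\ell,\tau>0$,

$$\boxed{\;0\le m\omega_i^2M_i-P\le\frac{\varepsilon_i^2}{4g}\left(1+\frac{\ell^2}{\kappa\tau}\right)\int\Lambda(4g\tau\rho)+m\omega_i^2\int(x_i^2-\ell^2)_+\,\rho\;} \tag{25}$$

No property of the disorder appears on the right-hand side. Subtracting the relations for two axes eliminates $P$ and leaves a condition on the mean density alone.

### 3.3. Explicit estimates

We now insert (5) into (25), with $\ell^2=4\mu_*/(m\omega_i^2)$ and $\tau=\ell^2/(\eta\kappa)$ for some $\eta>0$. The integrals are evaluated in appendix B. In terms of $\delta=\Delta/\mu_*$ and $\lambda_i=\ln[32\mu_*^2/(\eta\varepsilon_i^2)]$, which we take to be positive, the result is

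$$R_i\le\frac{V(\mu_*)}g\left[\frac{1+\eta}4\,\varepsilon_i^2J_i+6\Delta^2e^{-1/\delta}\right], \tag{26}$$

$$J_i=\frac2{5\delta}\left[(1+\delta\lambda_i)^{5/2}-1\right]+\frac{(1+\delta\lambda_i)^{3/2}}{1-3\delta/2}. \tag{27}$$

For a large cloud, meaning $\mu/\varepsilon\to\infty$ at fixed frequency ratios, we take $\mu_*=\mu$, $\Delta=(\varepsilon^2\mu/4)^{1/3}$ and $\eta=1/\ln(\mu/\varepsilon)$. Then $\delta\lambda_i\to0$ and $J_i\sim2\ln(\mu/\varepsilon)$, so that

$$R_i\le[1+o(1)]\,\frac{\varepsilon_i^2V(\mu)}{2g}\ln\frac\mu\varepsilon . \tag{28}$$

The term $o(1)$ is independent of the disorder and of $\gamma$.

The order of (28) is optimal. For $u=0$, $\gamma=0$ and an isotropic trap, the virial theorem gives $R_i=2E_{\rm kin}/3$. According to [13], $E_{\rm kin}/N\simeq\frac{5\hbar^2}{2mr_{\rm TF}^2}\ln[r_{\rm TF}/(1.3a_{\rm ho})]$, where $r_{\rm TF}$ is the Thomas–Fermi radius and $a_{\rm ho}$ the oscillator length. With $N\simeq2\mu V/(5g)$ this becomes $R_i\simeq\frac{\varepsilon^2V}{6g}\ln(\mu/\varepsilon)$, one third of (28). At given $\mu$, no disorder can therefore enhance the leading correction by more than a factor of three.

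To use (15) we also need a lower bound on $P$. Define the clean Thomas–Fermi values $\mu_0$ and $P_0$ at the same particle number by $N=2\mu_0V(\mu_0)/(5g)$ and $P_0=2\mu_0N/7$. For $\bar n=\int\rho^2/N$, appendix B gives

$$\frac PN\ge g\bar n\left(\frac12+\frac35\gamma\sqrt{\bar n}\right),\qquad g\bar n\ge\frac{2P_0}N\prod_i\left(\frac{P_0}{P+R_i}\right)^{1/2}. \tag{29}$$

These inequalities imply $P+\max_iR_i\ge P_0$. Together with (14) and (28) we find

$$\min\left(\mathcal A^2,\mathcal A^{-2}\right)\ge1-[1+o(1)]\,\frac{35}8\left(\frac\varepsilon{\mu_0}\right)^2\left(\frac\mu{\mu_0}\right)^{3/2}\ln\frac\mu\varepsilon . \tag{30}$$

The disorder enters only through the shift of the chemical potential from $\mu_0$ to $\mu$.

### 3.4. Accuracy of the local density approximation

Let $p(\nu)$ be the exact mean pressure of the homogeneous disordered gas at chemical potential $\nu$. The LDA predicts

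$$P_{\rm LDA}=\int p(\mu-U),\qquad\rho_{\rm LDA}=p'(\mu-U). \tag{31}$$

Appendix C shows that $p$ exists, is continuously differentiable, and satisfies

$$p(\nu+f)\le p(\nu)+fp'(\nu)+\frac{f^2}{2g}. \tag{32}$$

It also establishes two further facts. Let $P[\nu]$ denote $P$ with $\mu-U$ replaced by a continuous function $\nu(\mathbf r)$ that tends to $-\infty$ at infinity. Let $P(s)$ and $R_i(s)$ refer to the trap with frequencies $s\omega_i$ at fixed $\mu$. Then

$$P[\nu]\le\int p(\nu(\mathbf r)),\qquad\lim_{s\to0}s^3P(s)=P_{\rm LDA}. \tag{33}$$

The function $P(s)$ is convex in $s^2$ and hence locally absolutely continuous. The Hellmann–Feynman theorem and (14) give $sP'(s)=-3P(s)-\sum_iR_i(s)$. Integrating from $0$ to $1$ yields the exact identity

$$P_{\rm LDA}-P=\int_0^1ds\,s^2\sum_iR_i(s). \tag{34}$$

We apply (28) with $\varepsilon_i\to s\varepsilon_i$ and $V\to V/s^3$. Its error term is uniform for $s\le1$, because $\mu/(s\varepsilon)\ge\mu/\varepsilon$. Therefore

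$$0\le P_{\rm LDA}-P\le[1+o(1)]\,\frac{V(\mu)}{4g}\sum_i\varepsilon_i^2\,\ln\frac\mu\varepsilon . \tag{35}$$

The density is controlled by varying the potential, a standard device also used in [12]. For continuous $f$ of compact support, the variational principle, (33) and (32) give

$$P+\int f\rho\le P[\mu-U+f]\le P_{\rm LDA}+\int f\rho_{\rm LDA}+\frac1{2g}\int f^2 . \tag{36}$$

Letting $f$ tend to $g(\rho-\rho_{\rm LDA})$ in $L^2$, we conclude that

$$\frac g2\int(\rho-\rho_{\rm LDA})^2\le P_{\rm LDA}-P . \tag{37}$$

Consider any fixed disorder ensemble and any $\mu$ with $p(\mu)>0$. As the trap is opened, the relative error of the LDA is at most of order $(\varepsilon/\mu)^2\ln(\mu/\varepsilon)$ for the grand potential and the moments $M_i$. For the profile in $L^2$ it is at most of the order of the square root of this quantity. Since $\rho_{\rm LDA}$ depends on position only through $U$, the limiting profile follows the equipotential surfaces of the trap, even for anisotropic disorder.

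## 4. Comparison with the measured cloud shape

The experiment [17] has $N=4.3\times10^5$ molecules, $a_s=2706\,a_0$, trap frequencies $2\pi\times(195,\,22.6,\,129)$ Hz, and disorder strengths $\bar u=\langle u\rangle$ up to 356 nK. Here we set $k_B=1$. Since imaging detects all molecules, we use the total-density form of (2). This gives

$$g=72.56\ {\rm nK}\,\mu{\rm m}^3,\qquad\gamma=0.3261\ \mu{\rm m}^{3/2},\qquad\mu_0=304.3\ {\rm nK},\qquad P_0/N=86.95\ {\rm nK}. \tag{38}$$

All numbers below are evaluations of closed formulas.

First, we bound the chemical potential. Suppose that $\mu=750$ nK. Then (5) gives $n\le5.8\ \mu{\rm m}^{-3}$, and hence $h(n)\le1.79\,gn$. Put $\tilde\mu=\mu-356\ {\rm nK}=394$ nK. We average $(\chi,H\chi)\ge0$ for the non-random function $\chi=\min[1,(\tilde\mu-U)_+/\beta]$, with $0<\beta<\tilde\mu$, and obtain (appendix B)

$$1.79\,gN\ge\int\left[(\tilde\mu-U)\chi^2-\kappa|\nabla\chi|^2\right]\ge\frac25\tilde\mu V(\tilde\mu)\left[1-\frac{15\beta^2}{16\tilde\mu^2}-\frac{5\sum_i\varepsilon_i^2}{4\beta\tilde\mu}\right]. \tag{39}$$

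With $V(\tilde\mu)/g=5203\ {\rm nK}^{-1}$ and $\beta=32$ nK, this gives $N>4.4\times10^5$. As $N$ is non-decreasing in $\mu$, the actual chemical potential lies below $\mu_*=750$ nK for all disorder strengths in question.

Secondly, we evaluate (26) with $\Delta=16$ nK and $\eta=0.1$. To check (4), put $c=\varepsilon^2/(4\Delta^2)=0.0855$. The minimum over $v$ of $(1-c)v+\mu_*e^{-v/\Delta}$ is 72 nK, which exceeds $c\mu_*=64$ nK as required. With $V(\mu_*)/(gN)=0.03178\ {\rm nK}^{-1}$ we obtain table 1.

**Table 1.** Bounds on the remainders in (14) for the parameters of [17]. The last two columns are rounded up.

| Axis | $\varepsilon_i$ (nK) | $\lambda_i$ | $J_i$ | Bound on $R_i/N$ (nK) |
|---|---|---|---|---|
| $x$ | 9.359 | 14.54 | 19.7 | 15.1 |
| $y$ | 1.085 | 18.85 | 26.7 | 0.28 |
| $z$ | 6.191 | 15.36 | 21.0 | 7.1 |

Thirdly, we show that $P/N>98$ nK. Otherwise, table 1 and the second inequality in (29) would give $g\bar n\ge130$ nK. The first inequality would then give $P/N\ge99$ nK, a contradiction. Inserting these bounds into (15) yields

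$$\boxed{\;0.93\le\mathcal A\le1.002\;} \tag{40}$$

This holds for every disorder ensemble of section 2.1 with $\bar u\le356$ nK, whatever its correlation function.

At the largest disorder strength, the theory of [17], which retains the trap anisotropy, lies about 12% below the measured width along $x$ and about 12% above it along $y$. The measured ratio is thus $\mathcal A\approx0.88/1.12\approx0.79$. It would require $R_x/P\gtrsim0.6$, four times our upper bound of 0.155. Reference [17] quotes a statistical error of 5% for the widths, and a difference of up to 2% between its two averaging procedures. Shifting both widths favorably by the sum of these still gives only $\mathcal A\approx0.90$.

One qualification is needed. The bound (40) concerns rms widths, while the experiment reports Gaussian fits to the integrated profiles. The two aspect ratios coincide whenever these profiles have the same shape along both axes, and [17] finds both to be well described by Gaussians. To reconcile 0.79 with (40) through the definition of the widths alone, the ratio of fitted to rms width would have to differ by about 18% between the axes. This can be tested on the recorded images.

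Subject to this qualification, the observed deformation is not a ground-state property of the model (1), and no refinement of the LDA within that model can produce it.

Our analysis does not identify its actual cause. Two candidates are suggested by the parameters of [17]. The disorder ramp of 50 ms is close to the axial trap period of 44 ms, so the long axis may not have equilibrated. In addition, the trap depth of 500 nK is comparable to the chemical potential, so the radial confinement may be noticeably anharmonic. Finite temperature, the speckle envelope, fixing $N$ instead of $\mu$ in each realization, and correlations beyond (2) also lie outside our assumptions.

## 5. Conclusion

We have derived an exact sum rule for the widths of a condensate in a disordered harmonic trap and bounded its remainder without approximating the ground state. The aspect ratio that [17] obtained from three approximations thereby becomes a property of the exact solution, with an explicit error bound for any disorder strength and correlation length. The same sum rule shows that the LDA for the trap is asymptotically exact, with an energy error bound of optimal order that is uniform in the disorder.

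For the molecular condensate of [17], the model permits a decrease of the rms aspect ratio by at most 7%, about one third of the reported effect. The origin of the remainder is still open. Varying the ramp time and the trap depth would test the two candidates named above, and (25) provides a check of the ground-state description directly on a mean density profile.

## Appendix A. Properties of the ground state

**Existence and linear response.** Let $Q$ be the space of functions $\psi\in H^1(\mathbb R^3)$ with $\int(U+u)\psi^2<\infty$. It is compactly embedded in $L^2$, and $\Omega$ is coercive and weakly lower semicontinuous on it. Hence a minimizer exists. Since $\Omega$ is strictly convex in $n$, the non-negative minimizer is unique. These are the standard arguments, given in [12] for $\gamma=0$ at fixed particle number.

The minimizer vanishes exactly when $\mu\le E_0$, in which case $H\ge0$ is immediate. Otherwise it is a non-negative zero mode of $H$, and therefore its strictly positive ground state. Compactness, uniqueness and convergence of the energies imply that $\psi\in Q$ depends continuously on $\mu$ and on the trap displacement $d$.

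For $\mu>E_0$, the operator $L\ge H+2gn$ has compact resolvent, and its lowest eigenvalue is positive because $n>0$. The kernel of $L^{-1}=\int_0^\infty e^{-sL}ds$ is non-negative by the Feynman–Kac formula, and the same holds for $(L+1/\tau)^{-1}$. Because $H^1\subset L^4\cap L^5$, the functional $\Omega$ is twice continuously differentiable on $Q$. The implicit function theorem then shows that $\psi$ is continuously differentiable in $(\mu,d)$, with $\partial_\mu\psi=L^{-1}\psi$ and $\partial_d\psi=m\omega_x^2L^{-1}[(x-d)\psi]$. This proves (10) and (11).

**Pointwise bounds.** We use a comparison argument of the kind familiar for sublinear elliptic equations [22]. Suppose that $\bar\psi>0$ satisfies $\bar H\bar\psi\ge0$ weakly, where $\bar H=-\kappa\nabla^2+U-\mu+h(\bar\psi^2)$. The existence of a positive supersolution implies $\bar H\ge0$ [21]. For $f=(\psi-\bar\psi)_+$ it follows that

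$$0\le(f,\bar Hf)=(f,\bar H(\psi-\bar\psi))\le\int f\psi\left[h(\bar\psi^2)-h(\psi^2)-u\right]. \tag{A.1}$$

The integrand is negative wherever $f>0$. Hence $\psi\le\bar\psi$.

A constant $\bar\psi$ with $h(\bar\psi^2)=\mu$ gives the first bound in (5). For the second, let $\bar\psi^2$ be its right-hand side. The supersolution property is clear for $U<\mu_*$, and the kink at $U=\mu_*$ contributes a positive surface term. For $U=\mu_*+v$ with $v>0$ we use $\nabla^2U>0$ and $\kappa|\nabla U|^2\le\varepsilon^2U$ to find

$$\frac{\bar H\bar\psi}{\bar\psi}\ge-\frac{\varepsilon^2(\mu_*+v)}{4\Delta^2}+v+\mu_*e^{-v/\Delta}, \tag{A.2}$$

which is non-negative by (4).

For $\Delta^3=\varepsilon^2\mu_*/4$ and $\zeta=v/\Delta$, condition (4) reads $(1-\delta)\zeta+e^{-\zeta}/\delta\ge1$. If $\mu_*\ge2\varepsilon$, then $\delta\le1/2$, and the left-hand side is at least $\zeta/2+2e^{-\zeta}\ge(1+\ln4)/2>1$.

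**Averaging (11).** The function $B(d)$ is continuous, and (5) bounds it uniformly in $d$ and $u$. It vanishes outside the open set of displacements with $E_0<\mu$. On that set (11) holds, with $S\ge0$ and $\int n$ uniformly bounded. Integrating over each component interval and summing gives

$$B(d)-B(0)=\int_0^d\left(m\omega_x^2S-\int n\right)dd' . \tag{A.3}$$

By Tonelli's theorem we may average the two terms separately. The laws of $B$, $S$ and $\int n$ do not depend on the displacement, so (12) follows.

## Appendix B. Evaluation of the integrals

**Proof of (26).** With $\zeta=(U-\mu_*)_+/\Delta$, the bound (5) reads $4g\tau\rho\le e^{\lambda_i-\zeta}$. We integrate by parts over shells of constant $U$, using $s\Lambda'(s)=\min(1,s)$ and $V(E)\propto E^{3/2}$:

$$\int\Lambda(4g\tau\rho)\le V(\mu_*)\int_0^\infty d\zeta\,(1+\delta\zeta)^{3/2}\min\left(1,e^{\lambda_i-\zeta}\right)\le V(\mu_*)J_i . \tag{B.1}$$

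In the last step we used $1+\delta\zeta\le(1+\delta\lambda_i)e^{\delta(\zeta-\lambda_i)}$ for $\zeta>\lambda_i$.

For the second term of (25), note that $m\omega_i^2(x_i^2-\ell^2)_+\le2(U-2\mu_*)_+$. Since $\sqrt{2+v/\mu_*}\le\sqrt2\,[1+v/(4\mu_*)]$, this term is at most

$$\frac{2\mu_*}ge^{-1/\delta}\int_0^\infty dv\,v\,e^{-v/\Delta}\,V'(2\mu_*+v)\le3\sqrt2\left(1+\frac\delta2\right)\frac{V(\mu_*)}g\Delta^2e^{-1/\delta}. \tag{B.2}$$

The numerical prefactor is below 6 for $\delta\le1/2$.

**Proof of (29).** Jensen's inequality replaces $n$ by $\rho$ in the last form of (7). Applied once more with the probability density $\rho/N$, it gives $\int\rho^{5/2}\ge N\bar n^{3/2}$. This proves the first inequality.

Among non-negative densities with given $N$ and $M_i$, the inverted parabola minimizes $\int\rho^2$, because it minimizes the Thomas–Fermi energy in a suitable harmonic trap. By scaling, this minimum is proportional to $\prod_iM_i^{-1/2}$. It equals $2P_0/g$ when $m\omega_i^2M_i=P_0$ for all $i$. The second inequality now follows from (14).

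**Proof of (39).** The first inequality uses $\bar u\le356$ nK and $\chi\le1$. For the second, we start from $\int(\tilde\mu-U)_+=\frac25\tilde\mu V(\tilde\mu)$. The factor $\chi^2$ lowers this by at most $V'(\tilde\mu)\beta^2/4$. The average of $\kappa|\nabla U|^2$ over a shell of constant $U$ is $U\sum_i\varepsilon_i^2/3$, so the gradient term is at most $V'(\tilde\mu)\tilde\mu\sum_i\varepsilon_i^2/(3\beta)$. Inserting $V'(\tilde\mu)=3V(\tilde\mu)/(2\tilde\mu)$ gives the claim.

## Appendix C. Homogeneous pressure and the local density bound

**The pressure.** Replace $\mu-U$ in (1) by a constant $\nu$, and let $b^3p_b(\nu)$ be the mean of $\max(-\Omega)$ over functions vanishing outside a cube of side $b$. Then $0\le p_b\le\nu_+^2/(2g)$. Filling a cube of side $b'$ with smaller ones gives $p_{b'}\ge(\lfloor b'/b\rfloor b/b')^3p_b$. Hence $p=\lim_{b\to\infty}p_b$ exists and equals $\sup_bp_b$.

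Each $p_b$ is convex, being an average of maxima of affine functions. Moreover, $\Omega-\frac g2\int n^2$ is convex in $n$, so any density $n'$ raises $\Omega$ above its minimum by at least $\frac g2\int(n'-n)^2$. Changing $\nu$ by $f$ therefore changes the maximum by at most $f\int n+b^3f^2/(2g)$. Thus $p_b-\nu^2/(2g)$ is concave. Both properties pass to $p$. Together they imply that $p$ is continuously differentiable and obeys (32).

**The inequality in (33).** The proof adapts the sorting idea behind Lorentz's rearrangement inequality [23]. Divide a cube $C$ into $q^3$ cells of side $b$. Let $\tilde\nu$ equal the maximum of $\nu$ on each cell, and order its values as $\nu_1\ge\dots\ge\nu_{q^3}$. Let $P_C[\tilde\nu]$ be the corresponding mean maximum over functions vanishing outside $C$.

For each of the $k^3$ vectors $\mathbf d\in b\{0,\dots,k-1\}^3$, let $\psi_{\mathbf d}\ge0$ be the maximizer in $C+\mathbf d$ for the profile $\tilde\nu(\mathbf r-\mathbf d)$, always with the same realization $u$. By translation invariance, each of these problems has the mean maximum $P_C[\tilde\nu]$.

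At every point, sort the values $\psi_{\mathbf d}(\mathbf r)$ into $\psi^{(1)}\ge\psi^{(2)}\ge\dots$. Sorting consists of finitely many replacements of two functions by their maximum and minimum. It therefore preserves the sums of the gradient, disorder and interaction terms in (1).

Almost every point lies in at most $q^3$ of the translated cubes, and it occupies a different cell in each. Hence $\psi^{(j)}=0$ for $j>q^3$, and the rearrangement inequality for finite sequences gives

$$\sum_{\mathbf d}\tilde\nu(\mathbf r-\mathbf d)\,\psi_{\mathbf d}(\mathbf r)^2\le\sum_{j=1}^{q^3}\nu_j\,\psi^{(j)}(\mathbf r)^2 . \tag{C.1}$$

Each $\psi^{(j)}$ is a trial function for the constant chemical potential $\nu_j$ in a cube of side $(k+q)b$. Averaging yields

$$k^3P_C[\nu]\le k^3P_C[\tilde\nu]\le(k+q)^3b^3\sum_jp(\nu_j). \tag{C.2}$$

We let $k\to\infty$, then $b\to0$ at fixed $C$, and finally let $C$ exhaust $\mathbb R^3$. Since compactly supported functions are dense in the energy space, this proves $P[\nu]\le\int p(\nu)$.

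**The limit in (33).** The trap with frequencies $s\omega_i$ is $U(s\mathbf r)$, so the inequality just proved gives $s^3P(s)\le P_{\rm LDA}$. Conversely, tile space with cubes $C_j$ of side $b$ and use trial functions that vanish on their faces. Then

$$s^3P(s)\ge\sum_j(sb)^3\,p_b\Big(\mu-\max_{\mathbf r\in C_j}U(s\mathbf r)\Big). \tag{C.3}$$

For $s\to0$ this Riemann sum tends to $\int p_b(\mu-U)$, which tends to $P_{\rm LDA}$ for $b\to\infty$ by dominated convergence.

## References

[1] Fisher M P A, Weichman P B, Grinstein G and Fisher D S 1989 *Phys. Rev. B* **40** 546

[2] Sanchez-Palencia L and Lewenstein M 2010 *Nat. Phys.* **6** 87

[3] Huang K and Meng H-F 1992 *Phys. Rev. Lett.* **69** 644

[4] Sanchez-Palencia L 2006 *Phys. Rev. A* **74** 053625

[5] Gaul C and Müller C A 2014 arXiv:1402.4012

[6] Radonjić M and Pelster A 2020 arXiv:2009.10477

[7] Lima R P A, Radonjić M and Pelster A 2026 *SciPost Phys.* **20** 010

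[8] Nattermann T and Pokrovsky V L 2008 *Phys. Rev. Lett.* **100** 060402

[9] Falco G M, Nattermann T and Pokrovsky V L 2009 *Phys. Rev. B* **80** 104515

[10] Khellil T and Pelster A 2017 *J. Stat. Mech.* 093108

[11] Khellil T, Balaž A and Pelster A 2016 *New J. Phys.* **18** 063003

[12] Lieb E H, Seiringer R and Yngvason J 2000 *Phys. Rev. A* **61** 043602

[13] Dalfovo F, Pitaevskii L and Stringari S 1996 *Phys. Rev. A* **54** 4213

[14] Seiringer R, Yngvason J and Zagrebnov V A 2012 arXiv:1207.7054

[15] Dos Santos M, Rodiac R and Sandier E 2022 arXiv:2203.16150

[16] Lewin M, Lieb E H and Seiringer R 2020 *Pure Appl. Anal.* **2** 35

[17] Nagler B, Radonjić M, Barbosa S, Koch J, Pelster A and Widera A 2020 *New J. Phys.* **22** 033021

[18] Lee T D, Huang K and Yang C N 1957 *Phys. Rev.* **106** 1135

[19] Lovett R, Mou C Y and Buff F P 1976 *J. Chem. Phys.* **65** 570; Wertheim M S 1976 *J. Chem. Phys.* **65** 2377

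[20] Schulz U, Villain J, Brézin E and Orland H 1988 *J. Stat. Phys.* **51** 1

[21] Cycon H L, Froese R G, Kirsch W and Simon B 1987 *Schrödinger Operators* (Berlin: Springer) chapters 2 and 3

[22] Brezis H and Oswald L 1986 *Nonlinear Anal.* **10** 55

[23] Lorentz G G 1953 *Am. Math. Mon.* **60** 176
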